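\documentclass[nofootinbib,prd,aps,amsmath,amssymb,tightenlines]{revtex4}

\newcommand{\nn}{\nonumber}
\newcommand{\pb}{\bar{\partial}}
\newcommand{\ep}{\epsilon}
\newcommand{\cU}{{\cal U}}
\newcommand{\cG}{{\cal G}}
\newcommand{\cE}{{\cal E}}
\newcommand{\cR}{{\cal R}}
\newcommand{\cJ}{{\cal J}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}

\title{Nonlinear Evolution of Gauge Fields and Scalars in Rolling Tachyon Cosmologies}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We determine the late time behavior of a U(1) gauge field and scalars on an unstable D3-brane, keeping all Born-Infeld nonlinearities and all backreaction on the tachyon and the metric, and assuming no symmetry. We take a cosmological constant $\Lambda=3H^2>0$ and a potential with $-V'/V\to\kappa_0>3H$. We prove that every sufficiently small perturbation of the rolling tachyon exists for all future time without caustics. Along each flow line the matter becomes pressureless if the electric flux always stays below an exponentially falling threshold. Otherwise it converges to an attractor with $p=-\rho/3$, $\dot T=2H/\kappa_0$ and $V/\rho=\sqrt2H/\kappa_0$, on which the open string light cone does not collapse. Tachyon matter is therefore stable against scalar perturbations and unstable against gauge field perturbations.
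\end{abstract}

\maketitle

\section{INTRODUCTION}

The classical decay of an unstable D3-brane is commonly modeled by the action \cite{Action,Sen}
\begin{eqnarray}\label{action}
{\cal S}=-\int\! d^4x\,V(T)\sqrt{-\det\left(g_{\mu\nu}+\partial_\mu T\partial_\nu T+\partial_\mu\phi^I\partial_\nu\phi^I+F_{\mu\nu}\right)}\,,
\end{eqnarray}
where $T$ is the tachyon, the $\phi^I$ are any number of transverse scalars, and $F$ is a U(1) field strength. A homogeneous tachyon rolls to infinity with $\dot T\to1$ and leaves behind a pressureless fluid, known as tachyon matter.

Mehen and Wecht \cite{MW} asked what becomes of the other fields when this happens in an expanding FRW universe. Working to quadratic order and without backreaction, they found $p_F=\frac13(1-\dot T^2)\rho_F$ and $p_\phi=(1-\dot T^2)\rho_\phi$, so that these fields also resemble nonrelativistic matter. They noted that a uniform electric field soon outgrows this approximation, and left the subsequent evolution open.

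The nonlinear theory is best understood in flat space or at $V=0$. There it describes tachyon matter together with a fluid of electric flux lines \cite{GHoY,GHY,KKKK}, and the open string light cone collapses onto the direction of the flux \cite{GHY}. Kwon and Yi \cite{KY} extended the $V=0$ fluid equations to curved space and tested static solutions to second order. Inhomogeneous tachyons can form caustics, also in expanding universes \cite{FKS}, so even the existence of a late time regime is in question. Rigorous stability theorems with gravity are known for canonical scalars \cite{Ringstrom}, dust \cite{HS} and irrotational Chaplygin fluids \cite{LW}, and there are late time theorems for homogeneous tachyons whose potential has a positive lower bound \cite{Rendall}. We know of no such theorem for Eq.~(\ref{action}) with a runaway potential, even when $F=0$.

In this paper we prove one. We couple Eq.~(\ref{action}) to Einstein gravity with $\Lambda=3H^2>0$ and take space to be a three-torus of any size. The potential is smooth and positive, with
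\begin{eqnarray}\label{kappa}
\kappa(T)\equiv-\frac{d\ln V}{dT}\;\longrightarrow\;\kappa_0\in(3H,\infty)\qquad(T\to\infty)\,,
\end{eqnarray}
and each derivative of $\kappa$ is bounded at large $T$. This includes $e^{-T/T_0}$, $1/\cosh(T/T_0)$ and $(1+T/T_0)e^{-T/T_0}$, for which $\kappa_0>3H$ is the condition $a^3V\to0$ of Ref.~\cite{MW}. The background is any expanding, spatially flat FRW solution with $F=0$, constant $\phi^I$, $T\to\infty$ and $\dot T\to1$. We write $\rho$ for the total energy density on the brane, $\vec\Pi$ for the electric flux density, and $D$ for the time derivative along the lines of energy flow.

\medskip
\noindent{\bf Theorem.} {\it Smooth initial data that satisfy the constraints and are sufficiently close to the background, in a Sobolev norm of fixed finite order, generate a smooth solution whose causal geodesics are future complete. In the slicing of Eq.~(\ref{gauge}), which starts at a late time $t=0$, each flow line is of one of two types.

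(A) $|\vec\Pi|\le V^2/\rho$ for all $t\ge0$. Then $V/\rho$ and all stresses divided by $\rho$ tend to zero.

(B) $|\vec\Pi|>V^2/\rho$ at some $t\geq0$. Then
\begin{eqnarray}\label{attr}
DT\to\frac{2H}{\kappa_0}\,,\qquad D\phi^I\to0\,,\qquad\frac{V^2}{\rho^2}\to\frac{2H^2}{\kappa_0^2}\,,\qquad\frac{|\vec\Pi|^2}{\rho^2}\to1-\frac{6H^2}{\kappa_0^2}\,,
\end{eqnarray}
and the pressures along and across the flux obey
\begin{eqnarray}\label{press}
\frac{p_\parallel}{\rho}\to-1+\frac{4H^2}{\kappa_0^2}\,,\qquad\frac{p_\perp}{\rho}\to-\frac{2H^2}{\kappa_0^2}\,,\qquad w\equiv\frac{p_\parallel+2p_\perp}{3\rho}\to-\frac13\,.
\end{eqnarray}
The lines of type B form an open set that meets every closed surface carrying a nonzero net flux, however small. Arbitrarily close to the background there are open sets of data for which all lines are of type B. If $F=0$ initially, all lines are of type A.}
\medskip

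For scalars, the conclusion of Ref.~\cite{MW} thus holds in the full theory. For gauge fields it describes a transient. The value $w=-1/3$ is familiar from networks of strings \cite{Vilenkin}, but the final state is not the $V=0$ string fluid, since the potential remains a fixed fraction of the energy density.

Section II puts the field equations in a form that stays regular as $V/\rho\to0$. It also shows that $w=-1/3$ holds in an averaged sense for other scale factors and potentials. Section III solves the homogeneous problem, and Section IV proves the theorem.

\section{EXACT EQUATIONS OF MOTION}

We rescale lengths and fields so that $H=1$, and absorb $8\pi G$ into $V$. The metric is
\begin{eqnarray}
ds^2=-\alpha^2dt^2+\gamma_{ij}(dx^i+\beta^idt)(dx^j+\beta^jdt)\,,
\end{eqnarray}
and we set $\partial_\perp=\partial_t-{\cal L}_\beta$ and $K_{ij}=\partial_\perp\gamma_{ij}/2\alpha$.

Following Refs.~\cite{GHoY,GHY,KY}, we regard $X^a=(T,\phi^I)$ as components of the gauge field along flat auxiliary directions on which nothing depends. Indices $i,j,k$ are spatial, and $m=(i,a)$. Let $\theta^m$ denote an orthonormal coframe, and also exterior multiplication by it. Its adjoint is the contraction $\iota_m$, with $\iota_m\theta^l+\theta^l\iota_m=\delta^l_m$. Let $\sqrt\gamma\,\Pi^m$ be the canonical momenta, and define the forms
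\begin{eqnarray}
B=\tfrac12F_{ij}\,\theta^i\wedge\theta^j+dX^a\wedge\theta^a\,,\qquad\Psi=Ve^B=V\left(1+B+\tfrac12B\wedge B+\dots\right).
\end{eqnarray}
Bringing $B$ to block diagonal form shows that $|e^B|^2=\det(1+B)$. The Hamiltonian of Refs.~\cite{GHY,KY} is then $\int\alpha\sqrt\gamma\rho$, plus shift and Gauss law terms, with
\begin{eqnarray}\label{rho}
\rho^2=|\Pi|^2+|\iota_\Pi B|^2+|\Psi|^2\,.
\end{eqnarray}
Our basic variable is the unit vector
\begin{eqnarray}
U=(n,v,\psi)=\rho^{-1}(\Pi,\,\iota_\Pi B,\,\Psi)\,.
\end{eqnarray}
Arrows denote spatial parts, and we abbreviate
\begin{eqnarray}\label{alg}
\sigma=|\vec n|\,,\qquad z=n^T\,,\qquad s=V/\rho\,,\qquad\mbox{so that}\qquad v=\iota_nB\,,\qquad\psi=s\,e^B\,.
\end{eqnarray}
The energy flux is $\rho\vec v$, and $D=\alpha^{-1}\partial_\perp+v^k\nabla_k$. Varying $\sqrt\gamma\rho$ with respect to $\gamma_{ij}$ at fixed canonical variables gives the stress $S^{ij}$ and the exact equation of state,
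\begin{eqnarray}\label{stress}
S^{ij}=\rho\left(v^iv^j-n^in^j-\la\theta^i\psi,\theta^j\psi\ra\right),\qquad q\equiv3(1+w)=3+|\vec v|^2-\sigma^2-\sum_k|\theta^k\psi|^2\,.
\end{eqnarray}
The constraints are $dB=0$ and $\nabla_k(\rho n^k)=0$. Hamilton's equations are $DX^a=n^a$ and
\begin{eqnarray}
\partial_\perp B&=&d\left[\alpha(n-\iota_vB)\right],\label{ham1}\\
\gamma^{-1/2}\partial_\perp(\sqrt\gamma\,\Pi^m)&=&\nabla_k\left[\alpha\rho\left(n^kv^m-v^kn^m+\la\psi,\theta^k\theta^m\psi\ra\right)\right]+\alpha\kappa\rho|\psi|^2\delta^m_T\,.\label{ham2}
\end{eqnarray}
For spatial $m$ the bracket is antisymmetric, so the flux through any closed surface is conserved.

From now on $D$ and $\nabla_k$ act on frame components. We claim that
\begin{eqnarray}
Dn^m&=&n^k\nabla_kv^m+\la\nabla_k\psi,\theta^k\theta^m\psi\ra+\kappa\la\theta^m\psi,\theta^T\psi\ra+(q-\Delta)n^m+\cR\,,\label{neq}\\
Dv^m&=&n^k\nabla_kn^m+\la\nabla_k\psi,\iota_m\theta^k\psi\ra+\kappa\la\theta^m\psi,\iota_T\psi\ra+(q-\Delta)v^m+\cR\,,\label{veq}\\
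D\psi&=&\left(\nabla_kn^m\,\theta^k\theta^m+\nabla_kv^m\,\iota_m\theta^k\right)\psi-\kappa z\psi+(q-\Delta)\psi+\cR\,,\label{psieq}\\
DB&=&dn-\nabla_kv^m\,\theta^k\iota_mB-\Delta B+\cR\,,\label{Beq}\\
D\ln\rho&=&-\nabla_kv^k-q+\cR\,,\qquad DT=z\,.\label{rhoeq}
\end{eqnarray}
The redshift weight $\Delta$ equals $2,3,4,3$ on $n^i,n^a,v^i,v^a$ respectively, and on a form it counts the spatial indices. The symbol $\cR$ collects the terms that vanish in de Sitter space. They are linear in $K^i{}_j-\delta^i_j$, $\nabla\ln\alpha$ and the rotation coefficients of the spatial frame. Their coefficients are polynomial in $U$, and in Eq.~(\ref{Beq}) they are at most linear in $B$.

To verify the claim, note that $\iota_a\Psi=-dX^a\wedge\Psi$, and hence $d\Psi=\kappa\,\iota_T\Psi$. The first of Eqs.~(\ref{rhoeq}) is energy conservation. Eq.~(\ref{ham1}) says $(\partial_\perp+{\cal L}_{\alpha v})B=d(\alpha n)$, which is Eq.~(\ref{Beq}). It implies $(\partial_\perp+{\cal L}_{\alpha v})\Psi=d(\alpha n)\wedge\Psi-\alpha\kappa z\Psi$, and division by $\rho$ gives Eq.~(\ref{psieq}). Next, we have
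\begin{eqnarray}
\nabla_k\la\psi,\theta^k\theta^m\Psi\ra&=&\la\nabla_k\psi,\theta^k\theta^m\Psi\ra-\kappa\la\iota_m\psi,\iota_T\Psi\ra\,,\\
\nabla_k\la\theta^k\Psi,\theta^m\psi\ra&=&\la\nabla_k\psi,\iota_m\theta^k\Psi\ra+\kappa\la\theta^m\psi,\iota_T\Psi\ra\,,\nn
\end{eqnarray}
up to rotation coefficients. With the Gauss law, the first identity turns Eq.~(\ref{ham2}) into Eq.~(\ref{neq}), and the second turns momentum conservation into the spatial part of Eq.~(\ref{veq}). The rest of Eq.~(\ref{veq}) follows by applying $D$ to $v^a=n^i\nabla_iX^a$ and using $dX^a\wedge\psi=-\iota_a\psi$. We also read off from Eq.~(\ref{ham2}) that, in the equation for $\vec n$, every term of $\cR$ contains a factor of $\vec n$ or two factors of $\psi$.

The matrix multiplying $\nabla_kU$ in Eqs.~(\ref{neq})--(\ref{psieq}) is symmetric and linear in $U$. The system is therefore symmetric hyperbolic, with no singularity at $V/\rho=0$. The idea of enlarging the set of unknowns in this way is due to Brenier \cite{Brenier} for pure Born-Infeld theory, and Duan \cite{Duan} applied it to extremal surfaces. The form $\psi$ lets us treat the gauge field, the scalars and the potential together.

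These equations have a simple consequence in any flat FRW metric on the torus with $\dot a\ge0$ and $a\to\infty$, for any $V>0$. Consider a smooth solution of any amplitude that exists for all time and has a nonzero flux through a two-torus. Its energy $E=\int a^3\rho\,d^3x$ obeys $d\ln E/d\ln a=-3\bar w$, where $\bar w$ is the energy weighted average of $w$. Since $\rho\ge|\vec\Pi|$, flux conservation gives $E\ge{\rm const}\cdot a$. Hence $\bar w$ cannot tend to zero.

Suppose in addition that $\kappa>0$ and $\dot a/(a\kappa)\to0$ uniformly on the solution. This holds for power law expansion with an exponential or Gaussian potential if $T$ stays above a positive constant. Let $Q=\int a^3\rho z$, so that $|Q|\le E$. Eqs.~(\ref{stress}) and (\ref{ham2}) give
\begin{eqnarray}
\dot E\le\frac{\dot a}{a}\left(E+2\int a^3\rho|\psi|^2\right),\qquad\dot Q=\int a^3\kappa\rho|\psi|^2\,.
\end{eqnarray}
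For any $0<\mu<1$ we then have, at late times, $\frac{d}{dt}(E-\mu Q)\le(\dot a/a)E\le(\dot a/a)(E-\mu Q)/(1-\mu)$. Letting $\mu\to0$ shows that $\ln E/\ln a\to1$, that is,
\begin{eqnarray}\label{avg}
\frac{1}{\ln a}\int\bar w\;d\ln a\;\longrightarrow\;-\frac13\,.
\end{eqnarray}
Unlike the theorem, Eq.~(\ref{avg}) assumes that no caustics form.

\section{SOLUTION OF THE HOMOGENEOUS EQUATIONS}

Consider homogeneous fields in de Sitter space with $\kappa=\kappa_0$ and $B=n^I=0$. Then $\sigma^2+z^2+s^2=1$, $q=3-\sigma^2-3s^2$, and
\begin{eqnarray}\label{hom}
\dot\sigma=(q-2)\sigma\,,\qquad\dot z=(q-3)z+\kappa_0s^2\,,\qquad\dot s=(q-\kappa_0z)s\,.
\end{eqnarray}
Tachyon matter is the fixed point $z=1$. It is a saddle, because $s$ decays there while $\sigma$ grows like $a$. In terms of $u=s^2/(\sigma^2+s^2)$ the equations become
\begin{eqnarray}\label{ode}
\dot z=(1-z^2)\left[\kappa_0u-(1+2u)z\right],\qquad\dot u=2u(1-u)(2-\kappa_0z)\,.
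\end{eqnarray}
The region $\Omega=\{|z|<1,\ 0\le u<1\}$ is invariant. It contains two fixed points, the pure string fluid $P_0=(0,0)$ and
\begin{eqnarray}
P_*=(z_*,u_*)=\left(\frac{2}{\kappa_0},\,\frac{2}{\kappa_0^2-4}\right).
\end{eqnarray}
At $P_*$ we have $s^2=2/\kappa_0^2$ and $\sigma^2=1-6/\kappa_0^2$. With Eq.~(\ref{stress}), these are the values in Eqs.~(\ref{attr}) and (\ref{press}).

Orbits with $u=0$ converge to $P_0$. For $u>0$, define
\begin{eqnarray}
{\cal F}=\int_{z_*}^z\frac{y-z_*}{1-y^2}\,dy+\frac{1-z_*^2}{2}\int_{u_*}^u\frac{y-u_*}{y(1-y)}\,dy\,.
\end{eqnarray}
The bracket in Eq.~(\ref{ode}) equals $\kappa_0(1-z_*^2)(u-u_*)-(1+2u)(z-z_*)$, so
\begin{eqnarray}
\dot{\cal F}=-(1+2u)(z-z_*)^2\,.
\end{eqnarray}
The function ${\cal F}$ diverges at $z=\pm1$ and at $u=0,1$, and the only orbit with $u>0$ inside $z=z_*$ is $P_*$. By LaSalle's principle, every orbit in $\Omega$ with $u>0$ converges to $P_*$.

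We will also need the linearized flow. For this we use $\lambda=\ln(s/\sigma)$ in place of $u$, with $du=2u(1-u)d\lambda$ and $\dot\lambda=2-\kappa_0z$. The Jacobian in the variables $(z,\lambda)$ is
\begin{eqnarray}\label{jac}
\cJ(z,u)=\left(\begin{array}{cc}\partial\dot z/\partial z&\ 2u(1-u)(1-z^2)(\kappa_0-2z)\\-\kappa_0&0\end{array}\right),
\end{eqnarray}
which is regular at $u=0$. Its eigenvalues at $P_0$ are $-1$ and $0$. At $P_*$ it has negative trace and positive determinant. Thus along every orbit in $\Omega$, the matrix $\cJ-1$ converges to one whose eigenvalues have negative real parts, and every solution of
\begin{eqnarray}\label{lin}
\dot\Xi=(\cJ-1)\,\Xi
\end{eqnarray}
tends to zero. The $-1$ will come from the redshift of spatial gradients.

\section{NONLINEAR DYNAMICS OF GAUGE FIELDS AND SCALARS}

We now prove the theorem. The solution does not stay near the background, and flow lines near a zero of the flux leave the saddle at arbitrarily late times. We therefore allow $U$ to change by order one, and show that its gradients per unit physical length stay small. Local existence is treated in the Appendix.

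\subsection{Gauge and norms}

We use wave coordinates of the kind introduced by Ringstr\"om \cite{Ringstrom},
\begin{eqnarray}\label{gauge}
\Box t=-3\,,\qquad\Box x^i=0\,,
\end{eqnarray}
with $\alpha=1$ and $\beta=0$ at $t=0$. Put
\begin{eqnarray}
a=e^t\,,\quad b=a\beta\,,\quad\hat\gamma=a^{-2}\gamma\,,\quad h=(\alpha,b,\hat\gamma)\,,\quad W=(\alpha-1,\;b,\;\partial_th,\;a^{-1}\partial_ih)\,,
\end{eqnarray}
and use the frame $\nabla_k=a^{-1}(\hat\gamma^{-1/2})^j_k\partial_j$. The terms $\cR$ are then smooth in $(\hat\gamma,W)$ and vanish at $W=0$.

For a small number $\ep$, let $\pb=(\ep a)^{-1}\partial_x$. On the covering space define
\begin{eqnarray}
\|f\|_y^2=\int\chi(\xi)|f|^2d^3\xi\,,\qquad\xi=\ep a(x-y)\,,\qquad\chi=(1+|\xi|^2)^{-2}\,,\qquad\|f\|_{(N)}=\sup_y\sum_{j\le N}\|\pb^jf\|_y\,.
\end{eqnarray}
Both $|\partial_\xi\chi|$ and $|\xi\cdot\partial_\xi\chi|$ are at most $4\chi$. Sobolev's inequality gives $|f(y)|\le C\sum_{j\le2}\|\pb^jf\|_y$. Integration by parts gives the interpolation inequality $\|\pb^jf\|_y\le\vartheta\|\pb^lf\|_y+C_\vartheta\|f\|_y$ for $j<l$ and any $\vartheta>0$.

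Fix $0<\delta\le1/4$ with $\kappa_0\sqrt{1-2\delta^2}>3$. We then choose an integer $N\ge10$ large, and finally $\ep$ small. Positive constants $C,c$ and those in $O(\cdot)$ are independent of $\ep$, $t$ and the size of the torus. Constants $C_0$ are also independent of $N$. By Eq.~(\ref{kappa}) and the boundedness of $d^2\kappa/dT^2$, there is a $T_1$ such that $|\kappa-\kappa_0|+|d\kappa/dT|\le\ep$ for $T\ge T_1$.

Write $\cU=(U,T)$ and $\eta=\ep^3e^{-t/2}$. Suppose that on some interval $[0,t_{\rm max})$
\begin{eqnarray}\label{boot}
\|\pb\,\cU\|_{(N-1)}\le1\,,\quad\|\pb\ln\rho\|_{(N-2)}\le1\,,\quad\|W\|_{(N)}\le\eta\,,\quad|n^I|\le\ep\,,\quad\rho\le\ep^2\eta\,,\quad T\ge T_1\,.
\end{eqnarray}
We will show that each inequality then holds with room to spare.

On the background, $\rho\to0$, $s\to0$, $z\to1$, $T\to\infty$ and $K^i{}_j\to\delta^i_j$. We place $t=0$ late enough, normalize $x$ so that the background has $\hat\gamma=1$ there, and then take the perturbation small enough. By continuous dependence on the data, $T>T_1$ at $t=0$, and the left sides of the other five inequalities, together with $\sigma$, $s$, $1-z$, $B$, $\nabla B$ and $\hat\gamma-1$, are initially as small as we please for the given $\ep$.

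\subsection{Pointwise estimates}

Since $\partial_t\hat\gamma=O(\eta)$ is integrable, $\hat\gamma$ stays close to $1$. A prime will denote $\alpha D$, which is $d/dt$ along a flow line. For any function $f$,
\begin{eqnarray}\label{comm}
(\nabla_kf)'=\nabla_k(f')-\nabla_kf-\nabla_kv^j\,\nabla_jf+O(\eta|\nabla f|)\,.
\end{eqnarray}
Define
\begin{eqnarray}
\cG=|\nabla U|+|\nabla T|+|\nabla\ln\rho|\,,\qquad\cE=|\nabla^2U|+\ep\,\cG+\eta\,.
\end{eqnarray}
Eq.~(\ref{boot}) gives $\cG\le C\ep$, $\cE\le C\ep^2$, $|W|\le C\eta$ and $|\nabla W|\le C\ep\eta$. The main task is to improve the first bound to $\cG\le C\ep^2$.

\medskip\noindent{\it The metric.} Let $\hat K^i{}_j=K^i{}_j-\delta^i_j$. The gauge conditions are $\partial_\perp\alpha=\alpha^2({\rm tr}K-3\alpha)$ and $\partial_t(\sqrt\gamma\beta^i/\alpha)=-\partial_j(\alpha\sqrt\gamma g^{ij})$. They show that $|W|$ is comparable to $|\nabla h|+|\hat K|+|\alpha-1|+|b|$. Together with the ADM evolution equation for $K^i{}_j$ they give
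\begin{eqnarray}
\partial_t\nabla h=-\nabla h\,,\quad\partial_t\hat K=-3\hat K-({\rm tr}\hat K)1\,,\quad\partial_t\alpha=-3(\alpha-1)+{\rm tr}\hat K\,,\quad\partial_tb=-2b+O(|\nabla h|)\,,
\end{eqnarray}
each up to $O(|W|^2+|\nabla W|+\rho)=O(\ep\eta)$. Integrating these in order yields
\begin{eqnarray}\label{Wpt}
|W|\le C\ep\eta\,.
\end{eqnarray}

\medskip\noindent{\it The form $B$.} Every component of $B$ has $\Delta\ge1$. Eqs.~(\ref{Beq}) and (\ref{comm}) give
\begin{eqnarray}\label{Best}
|B|'\le-\tfrac12|B|+C(\cG+\eta)\,,\qquad|\nabla B|'\le-|\nabla B|+C\cE\,.
\end{eqnarray}
Hence $B=O(\ep)$ and $\nabla B=O(\ep^2)$. From Eq.~(\ref{alg}) and $\nabla\ln s=-\kappa\nabla T-\nabla\ln\rho$ we obtain
\begin{eqnarray}\label{vest}
v=O(\ep)\,,\qquad\nabla v=O(\ep^2)\,,\qquad\psi-s=O(\ep s)\,,\qquad\nabla\psi=O(\ep s)\,.
\end{eqnarray}

\medskip\noindent{\it Near the saddle.} Fix a flow line and let $t_1\le\infty$ be the first time at which $\sigma=\delta$. Consider $t\le t_1$. While $s\le\ep$ we have $z\ge\sqrt{1-2\delta^2}$ and $q=3-\sigma^2+O(\ep^2)$, so $(\ln s)'=q-\kappa z+O(\ep)\le-c$. Thus $s$ decreases and $s\le\ep e^{-ct}$. Eqs.~(\ref{neq}) and (\ref{veq}) give
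\begin{eqnarray}\label{sig}
\sigma'\ge\tfrac12\sigma-C\ep s^2\,,\qquad|\vec v|'\le-\tfrac12|\vec v|+C(\ep\sigma+s^2+\eta)\,.
\end{eqnarray}
We integrate these and use $\sigma\le\delta$. However large $t_1$ is, the function $\omega=\sigma+|\vec v|+s$ satisfies
\begin{eqnarray}\label{omega}
\int_0^{t_1}\omega\,dt\le C\,.
\end{eqnarray}
By Eq.~(\ref{stress}), $q-3=O(\omega^2)$ and $\nabla q=O(\omega\cG)$.

The delicate quantity is $M^i{}_j=\nabla_jn^i$, for which the growth of the flux exactly cancels the redshift. Let $L^i{}_j=\nabla_jv^i$. Differentiating Eqs.~(\ref{neq}) and (\ref{veq}), and using Eqs.~(\ref{comm}) and (\ref{vest}), we find
\begin{eqnarray}
M'&=&[L,M]+O(\omega\cG+\ep^2\omega+\eta)\,,\label{Meq}\\
L'&=&-2L+M^2-L^2+O(\omega\cG+\ep^2\omega+\eta)\,.\nn
\end{eqnarray}
Neither $M$ nor $L$ need decay. Their commutator $Z=[L,M]$ does, because the source $M^2$ commutes with $M$:
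\begin{eqnarray}
Z'=-2Z-2ZL+O(\ep^2\omega+\eta)\,.
\end{eqnarray}
It follows that $\int_0^{t_1}|Z|\,dt\le C\ep^2$, and Eq.~(\ref{Meq}) gives
\begin{eqnarray}\label{gron}
|M(t)|\le C\ep^2+C\int_0^t\omega\,\cG\,dt'\,.
\end{eqnarray}
The other gradients are damped. We have $(\nabla n^a)'=-\nabla n^a+O(\omega\cG+\ep^2)$, while $\nabla v$ and $\nabla\psi$ are $O(\ep^2)$ by Eq.~(\ref{vest}). At all times,
\begin{eqnarray}\label{gradT}
(\nabla T)'=-\nabla T+\nabla z+O(\cE)\,,\qquad(\nabla\ln\rho)'=-\nabla\ln\rho-\nabla q+O(\cE)\,.
\end{eqnarray}
Hence $\cG$ itself obeys the bound in Eq.~(\ref{gron}). Gronwall's inequality and Eq.~(\ref{omega}) give $\cG\le C\ep^2$.

Finally, $(n^I)'=O(\omega^2|n^I|+\ep^2\omega+\eta)$ gives $|n^I|\le C\ep^2$, and $(\ln\rho)'\le-2$.

\medskip\noindent{\it Away from the saddle.} Now let $t\ge t_1$. At $t_1$ the point $(z,u)$ lies in the compact set
\begin{eqnarray}
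\Omega_0=\{z^2\le1-\delta^2/2,\ 0\le u\le1/2\}\,,
\end{eqnarray}
whose interior relative to $\Omega$ contains $P_0$ and $P_*$. The quantity $1-\sigma^2-z^2-s^2=|n^I|^2+|v|^2+|\psi-s|^2$ is $O(\ep^2)$ and has gradient $O(\ep\cG)$. So $\sigma$ is bounded below while $(z,u)$ stays in a fixed compact subset of $\Omega$. During this time, with $\hat n=\vec n/\sigma$ and $Y^I=n^I/\sigma$, Eqs.~(\ref{neq}) and (\ref{psieq}) take the form
\begin{eqnarray}\label{pert}
z'=(1-z^2)[\kappa_0u-(1+2u)z]+r\,,\qquad\lambda'=2-\kappa_0z+r\,,\qquad\hat n'=r\,,\qquad Y'=-Y+r\,.
\end{eqnarray}
The remainders $r$ consist of terms linear in $\nabla U$, terms quadratic in $(n^I,v,\psi-s)$, and terms proportional to $\kappa-\kappa_0$ or $W$. No inverse power of $s$ occurs, since $\ln s=\ln V-\ln\rho$ evolves by Eq.~(\ref{rhoeq}). Therefore
\begin{eqnarray}\label{rem}
|r|\le C\left(\cG+|B|^2+|n^I|^2+|\kappa-\kappa_0|+\eta\right)\le C\ep\,,\qquad|\nabla r|\le C\cE\,.
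\end{eqnarray}
The term $|\kappa-\kappa_0|$ is absent from the bound for the $Y$ equation. By Eq.~(\ref{comm}), each $\Xi=\nabla_k(z,\lambda)$ obeys Eq.~(\ref{lin}) along the true trajectory, with a source of size $O(\cE)$.

By Section III, for each $P\in\Omega_0$ there is a time $\tau(P)\ge1$ after which the orbit of Eq.~(\ref{ode}) starting at $P$ is in the interior of $\Omega_0$ and the propagator of Eq.~(\ref{lin}) has norm less than $1/2$. Both properties, evaluated at $\tau(P)$, persist for starting points near $P$ and for small enough $r$. Finitely many such neighborhoods cover $\Omega_0$. The corresponding orbit segments have a compact neighborhood $\Omega_1\subset\Omega$, which does not depend on $\ep$ and fixes the constants in Eq.~(\ref{rem}). For small $\ep$ the true trajectory is thus a succession of segments of bounded duration. Each stays in $\Omega_1$, ends in $\Omega_0$, and contracts solutions of Eq.~(\ref{lin}) by a factor of at least two. So the trajectory never leaves $\Omega_1$, and its propagator from $t'$ to $t$ is bounded by $Ce^{-c(t-t')}$.

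We also have $(\nabla\hat n)'=-\nabla\hat n+O(\cE)$ and $(\nabla Y)'=-2\nabla Y+O(\cE)$. Since $\sqrt u$ and $\sqrt{1-u}$ are Lipschitz functions of $\lambda$, Eq.~(\ref{alg}) gives
\begin{eqnarray}
|\nabla U|\le C\left(|\nabla z|+|\nabla\lambda|+|\nabla\hat n|+|\nabla Y|+|\nabla B|+\ep\cG\right).
\end{eqnarray}
All gradients on the right are $O(\ep^2)$ at $t_1$. Combining these facts with Eqs.~(\ref{Best}) and (\ref{gradT}), and absorbing the term $\ep\cG$, we obtain
\begin{eqnarray}\label{late}
\cG(t)\le C\ep^2e^{-c(t-t_1)}+C\int_{t_1}^te^{-c(t-t')}\,\cE(t')\,dt'\,.
\end{eqnarray}
In particular $\cG\le C\ep^2$, and the $Y$ equation then gives $|n^I|\le C\ep^2$. Moreover $(\ln\rho\sigma)'=-2+O(\ep)$, with $\sigma$ bounded below.

The two regimes together give, on every flow line and throughout $[0,t_{\rm max})$,
\begin{eqnarray}\label{pt}
|\pb\,\cU|+|\pb\ln\rho|\le C\ep\,,\qquad|n^I|\le C\ep^2\,,\qquad\rho\le C\rho(0)\,e^{-t}\,.
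\end{eqnarray}
For small $\rho(0)$ this implies $V(T)\le\rho\le V(T_1)/2$, so $T$ stays away from $T_1$. The last three inequalities of Eq.~(\ref{boot}) are improved.

\subsection{Energy estimates}

Eqs.~(\ref{neq})--(\ref{psieq}) and $DT=z$ have the form
\begin{eqnarray}
\partial_t\,\cU=\ep A^j(U,h)\,\pb_j\,\cU+\Phi(\cU)+\cR\,,
\end{eqnarray}
where the $A^j$ are symmetric, $\Phi$ has bounded derivatives, and $\cR$ now includes $(\alpha-1)\Phi$. We apply $\pb^N$ and use $\partial_t\pb^N=\pb^N\partial_t-N\pb^N$. In each resulting product at most one factor carries more than $(N+1)/2$ derivatives, and Eq.~(\ref{boot}) bounds the others pointwise. Derivatives $\pb^jh$ with $1\le j\le N+1$ have norm $O(\eta/\ep)$, and they always appear with a factor of $\ep$, $W$ or a derivative of $W$. Integrating the symmetric term by parts, we find
\begin{eqnarray}
\frac{d}{dt}\|\pb^N\cU\|_y\le(C_0-N+C\ep)\|\pb^N\cU\|_y+C\sum_{j=1}^{N-1}\|\pb^j\,\cU\|_y+C\eta\,.
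\end{eqnarray}
For $N>C_0+2$, interpolation gives
\begin{eqnarray}\label{top}
\frac{d}{dt}\|\pb^N\cU\|_y\le-\|\pb^N\cU\|_y+C\|\pb\,\cU\|_y+C\eta\,.
\end{eqnarray}
With Eq.~(\ref{pt}) this yields $\|\pb\,\cU\|_{(N-1)}\le C\ep$. The same estimate applies to the transport equation (\ref{rhoeq}) at order $N-1$, where the source contains at most $N$ derivatives of $U$. It yields $\|\pb\ln\rho\|_{(N-2)}\le C\ep$.

In the gauge (\ref{gauge}) the Einstein equations read
\begin{eqnarray}\label{wave}
\alpha^2g^{\mu\nu}\partial_\mu\partial_\nu h={\cal N}(\hat\gamma,W)+J\,,
\end{eqnarray}
where $J$ is $\rho$ times a smooth function of $(U,h)$. There is no explicit time dependence on the right, because the equations are invariant under $t\to t+\tau$, $x\to e^{-\tau}x$. Also ${\cal N}(\hat\gamma,0)=0$, because constant $\hat\gamma$ with $W=0$ is de Sitter space.

We control only $N-1$ derivatives of $\rho$, one fewer than the usual estimate for Eq.~(\ref{wave}) requires. The same loss occurs for dust, and we borrow from Had\v zi\'c and Speck \cite{HS} the observation that a derivative along the flow costs nothing. By Eqs.~(\ref{neq})--(\ref{rhoeq}), $J'$ contains no derivative of $\rho$ and only one of $U$, so
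\begin{eqnarray}\label{Jest}
\|J\|_{(N-1)}+\|J'\|_{(N-1)}\le C\sup\rho\le C\ep^2\eta\,.
\end{eqnarray}

Apply $\pb^N$ to Eq.~(\ref{wave}), multiply by $\chi\,(\ep a)^{-N}(\partial_x^Nh)'$ and integrate over $\xi$. The flow is uniformly timelike, so this produces a positive energy. After adding $\|\pb^N(\alpha,b)\|_y^2$ we obtain a quantity $E_y$ comparable to $\|\pb^NW\|_y^2$. The commutators, and all terms of $\pb^N{\cal N}$ except the one linear in $\pb^NW$, have norm $O(\eta^2/\ep)$. Hence
\begin{eqnarray}
\frac{dE_y}{dt}\le(C_0-2N)E_y+C\ep\eta^2+I\,,\qquad I=-\int\chi\left[(\pb^Nh)'+N\pb^Nh\right]\cdot\pb^NJ\,d^3\xi\,.
\end{eqnarray}
In $I$ we move one spatial derivative off $J$ and then integrate by parts along the flow. This gives $I=dI_0/dt+I_1$, where $I_0=\int\chi\,\pb^{N+1}h\cdot\pb^{N-1}J\,d^3\xi$. Every term of $I_0$ and $I_1$ pairs one of $\pb^Nh$, $\pb^{N+1}h$, $\pb^NW$ with at most $N-1$ derivatives of $J$ or $J'$. By Eq.~(\ref{Jest}), both are $O(\ep\eta^2)$. For $2N\ge C_0+2$ we conclude that
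\begin{eqnarray}
\frac{d}{dt}(E_y-I_0)\le-2(E_y-I_0)+C\ep\eta^2\,,
\end{eqnarray}
so $E_y\le C\ep\eta^2$. Interpolating with Eq.~(\ref{Wpt}) gives $\|W\|_{(N)}\le C\sqrt\ep\,\eta$.

All of Eq.~(\ref{boot}) is now improved. Since $(\ln s)'$ is bounded, $s$ has a positive lower bound on every finite interval. The continuation criterion in the Appendix then shows that the solution is smooth and obeys Eq.~(\ref{boot}) for all $t\ge0$.

Let $e$ be the energy of a causal geodesic as measured by the normal observers. Because $K$ is positive, $d\ln e/dt\le C\eta$. Thus $e$ is bounded, and the affine parameter $\int\alpha\,dt/e$ diverges. This proves future completeness.

\subsection{Late time behavior}

If $\sigma>s^2$ at some time before $t_1$, then Eq.~(\ref{sig}) and the decrease of $s$ give $\sigma'\ge\sigma/4$ until $t_1$, so $t_1<\infty$. Conversely, if $t_1<\infty$ then $\sigma(t_1)=\delta>s^2$. The lines of type A are therefore exactly those with $t_1=\infty$. On them $\sigma\le s^2\to0$, and $\vec v\to0$ by Eq.~(\ref{sig}). Eq.~(\ref{stress}) then gives $S^{ij}/\rho\to0$.

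Now let $x(t)$ be a line of type B. Since $\sigma'(t_1)>0$, all lines starting in a neighborhood of $x(0)$ are also of type B, with $t_1$ uniformly bounded. We first show that gradients vanish asymptotically near $x(t)$. Define
\begin{eqnarray}
[f]=\sup_R\;\limsup_{t\to\infty}\;\sup_{a|y-x(t)|\le R}|f(t,y)|\,.
\end{eqnarray}
We need two facts about a point $(t,y)$ with $a|y-x(t)|\le R$. First, coordinate distances between flow lines shrink at a rate of at most $C\ep$. The flow line through $(t,y)$ therefore started within $Re^{-(1-C\ep)t}$ of $x(0)$, and for large $t$ it obeys Eq.~(\ref{late}) with bounded $t_1$. Second, coordinate speeds are $O(1/a)$. So at all earlier times $t'$, both this flow line and the fixed point $y$ were within $(R+C)/a(t')$ of $x(t')$.

Eq.~(\ref{late}) now gives $[\cG]\le C[\cE]$. Since $\pb\,\cU$ is bounded and $\chi$ is integrable, we have $[\,\|\pb\,\cU\|_y]\le C[\cG]/\ep$. Integrating Eq.~(\ref{top}) at fixed $y$ gives the same bound for $[\,\|\pb^N\cU\|_y]$. Interpolation and Sobolev's inequality then give $[\nabla^2U]\le C\ep[\cG]$. Altogether,
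\begin{eqnarray}
[\cG]\le C[\cE]\le C\ep\,[\cG]\,,
\end{eqnarray}
and since $[\cG]$ is finite it must vanish.

Along $x(t)$, Eq.~(\ref{Best}) now gives $B\to0$, and the $Y$ equation gives $n^I\to0$. Since $V\le\rho\to0$, we also have $T\to\infty$ and $\kappa\to\kappa_0$. Thus $r\to0$ in Eq.~(\ref{pert}), and the limit set of $(z,u)$ is a compact subset of $\Omega$ that is invariant under Eq.~(\ref{ode}). It cannot lie in $u=0$, for then $z\to0$ and $\lambda'\to2$, which would force $u\to1$. So it contains a point with $u>0$, and by Section III it contains $P_*$. As $P_*$ is linearly stable and $r\to0$, the trajectory converges to $P_*$. This proves Eqs.~(\ref{attr}) and (\ref{press}).

It remains to see when each type occurs. Suppose a closed surface meets only lines of type A, and transport it with the flow. Its area is $O(e^{(2+C\ep)t})$, while $|\vec\Pi|\le\rho=O(e^{-(3-C\ep)t})$ on it. Its conserved flux must therefore vanish.

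Next, add a small uniform electric field to the background data. The constraints are solved by adjusting the initial expansion rate. There is a net flux, so some line is of type B, and by homogeneity $\sigma>s^2$ on an entire slice. This inequality persists for all nearby data, which gives the open sets in the theorem.

Finally, if $F=0$ initially, then uniqueness and the symmetry $F\to-F$ give $F=0$ at all times. In that case $\sigma=0$, and every line is of type A. This completes the proof.

\section{Conclusions}

With a positive cosmological constant, small inhomogeneities of the rolling tachyon never produce caustics. Scalars leave the final state pressureless, as anticipated in Ref.~\cite{MW}. An arbitrarily small net electric flux instead drives an open set of flow lines to a state with $w=-1/3$.

The attractor also answers the question raised in Ref.~\cite{MW} about the growth of the electric field. For homogeneous fields, the square of the ratio of the field to its critical value is $1-u$. It saturates at $(\kappa_0^2-6H^2)/(\kappa_0^2-4H^2)$, strictly below one. The effective coupling $1/V$ grows at the rate $2H$ rather than $\kappa_0$. By Eq.~(\ref{cone}) below, signals on the brane travel at speed $\sqrt{1-4H^2/\kappa_0^2}$ along the flux and $\sqrt2H/\kappa_0$ across it. The transverse collapse of the light cone found in flat space \cite{GHY} is recovered only as $H/\kappa_0\to0$.

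If both types of line occur, the limit of $w$ is discontinuous although the solution is smooth at every finite time. This resembles the spikes that form in other cosmologies when a solution straddles the stable manifold of a saddle \cite{CL}. We expect lines of type A to be isolated for generic data, but have not proved it.

For $\Lambda=0$ and for Gaussian potentials we have only the conditional statements leading to Eq.~(\ref{avg}). All of our results concern the classical action (\ref{action}), which omits higher derivative corrections and the emission of massive closed strings.

\section{Appendix}

Here we reduce local existence to a standard theorem. Let $M=(\mu,a)$, $F_{\mu a}=\partial_\mu X^a$ and $F_{ab}=0$. Let $G=(1-F^2)^{-1}$ and $\Theta=-GF$ be the symmetric and antisymmetric parts of $(g+F)^{-1}$. In this Appendix $\nabla$ and $d$ are spacetime operators. The Lagrangian is $\ell=-V\sqrt{\det(1+F)}=-\rho|\psi|^2$, and the stress tensor is $\ell\,G^{\mu\nu}$. Comparison with Eq.~(\ref{stress}) shows that for any function $f$,
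\begin{eqnarray}\label{cone}
|\psi|^2G^{\mu\nu}\partial_\mu f\partial_\nu f=-(Df)^2+(n^k\nabla_kf)^2+|\nabla_kf\,\theta^k\psi|^2\,.
\end{eqnarray}
The last term is at least $s^2\sum_k(\nabla_kf)^2$. For $s>0$, $G^{\mu\nu}$ is therefore Lorentzian and the slices are spacelike for it.

When $dF=0$, the Euler-Lagrange expression is
\begin{eqnarray}\label{EL}
\nabla_\mu(\ell\,\Theta^{M\mu})+\kappa\ell\,\delta^M_T=\ell\,G^{MK}Q_K\,,\qquad Q_K\equiv G^{\mu\nu}\nabla_\mu F_{\nu K}+\kappa\,\delta^T_K\,.
\end{eqnarray}
For constant $V$ this is the usual form of the Born-Infeld equations \cite{GHY}. The terms in $\kappa$ follow from $GF^2=G-1$.

We treat $F$ as an independent two-form, put $\Gamma=dF$, and impose
\begin{eqnarray}\label{red}
(dQ)_{LK}+G^{\mu\nu}\nabla_\mu\Gamma_{\nu LK}=0\,,\qquad\partial_tT=F_{0T}\,.
\end{eqnarray}
The first equation has principal part $G^{\mu\nu}\partial_\mu\partial_\nu F_{LK}$ and contains at most two derivatives of $g$. Together with Eq.~(\ref{wave}) and its first derivatives, it forms a diagonal system of quasilinear wave equations for $(g,\partial g,F)$. This reduces in the usual way to a symmetric hyperbolic system. By Ref.~\cite{Kato}, smooth data give a unique smooth local solution that depends continuously on the data. The solution continues as long as $(g,\partial g,F,T)$ stay bounded in $H^N$, their time derivatives stay bounded in $H^{N-1}$, and the two metrics stay uniformly hyperbolic. On a finite interval these conditions follow from Eq.~(\ref{boot}) and a positive lower bound on $s$, because $F$ is then a smooth function of $(U,h)$.

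It remains to recover the original equations. We choose $\partial_tF$ initially so that $\Gamma_{0lm}=0$ and $Q_m=0$. The constraints $dB=0$ and $\nabla_k\Pi^k=0$ then give $\Gamma=0$ and $Q=0$ on the initial slice. The identity $d\Gamma=0$ and the $lm$ components of Eq.~(\ref{red}) give $\partial_t\Gamma=0$ there. Applying $d$ to Eq.~(\ref{red}) yields a linear homogeneous wave equation for $\Gamma$, so $\Gamma=0$ everywhere. Hence $F_{\mu a}=\partial_\mu X^a$ and $dQ=0$. The latter implies $Q_a=0$ and, locally, $Q_\mu=\partial_\mu f$. The divergence of Eq.~(\ref{EL}) gives $\nabla_\mu(\ell\,G^{\mu\nu}\partial_\nu f)=0$ with $df=0$ initially, so $Q=0$. The stress tensor is therefore conserved, and the Bianchi identity propagates the gauge conditions (\ref{gauge}) as usual.

\end{document}
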